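\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}

\newcommand{\bN}{\mathbf N}
\newcommand{\cM}{\mathcal M}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\aaa}{\mathbb A}
\newcommand{\pp}{\mathbb P}
\newcommand{\cc}{\mathbb C}
\newcommand{\rO}{\mathrm O}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\USp}{\mathrm{USp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Image}{\mathrm{Im}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\git}{/\!\!/}
\newcommand{\inv}{^{-1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[ADHM data of framed symplectic bundles]{ADHM data of framed symplectic bundles on $\pp^2$: a short proof of flatness and normality}
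\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be the moment map whose zeros are the ADHM data of framed symplectic bundles of rank $N\ge2$ on $\pp^2$. Choy proved that $\mu$ is flat and surjective with irreducible normal fibres, and that the GIT quotient of $\mu\inv(0)$ is a normal variety in which the moduli space of bundles has complement of codimension $\ge2$.

We deduce this theorem from two elementary lemmas on matrices. They show that every fibre of $\mu$ is, outside codimension $2$, an affine bundle over an open subset of a vector space. No result on commuting varieties is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents


\section{Introduction}
\label{sec: intro}

\subsection{}
\label{subsec: motivation}

Let $K=\USp(N/2)$, and let $\cM^K_k$ denote the moduli space of framed $K$-instantons of charge $k$. Donaldson \cite{Do} identified it with a moduli space of framed symplectic bundles on $\pp^2$, and with an open subset of an affine quotient $\mu\inv(0)\git\rO(k)$. Here
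    $$
    \mu(B_1,B_2,i)=[B_1,B_2]+ii^*,
    $$
where $B_1,B_2$ are symmetric $k\times k$ matrices and $i$ is a $k\times N$ matrix.

The K-theoretic partition function of Nekrasov-Shadchin \cite{NS} is built from the Koszul complex of $\mu$. It is the generating function of the characters of the rings $\cc[\cM^K_k]$ provided that $\mu$ is flat, the quotient is normal, and the complement of $\cM^K_k$ has codimension $\ge2$ (see \cite[\S1.6]{Ch1}). These properties are supplied by the main theorem of Choy \cite[Theorem 3.1]{Ch1}, which is Theorem \ref{th: main} below.

\subsection{}
\label{subsec: earlier}

Let us recall the earlier proofs. The one in \cite{Ch1} starts from the theorem of Panyushev \cite{Pa} that the commutator map on pairs of symmetric matrices has irreducible normal complete intersections as fibres (see also \cite{BPV}\cite{Br}). It passes to $\mu\inv(0)$ by base change, and to the other fibres by associated cones. The assertion on the complement of $\cM^K_k$ comes from a classification of the closed orbits and the resulting stratification of the quotient.

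A second approach is given in \cite[\S5]{Ch2}. There one first proves flatness of the map which records both $\mu$ and the eigenvalues of $B_1$. The factorization property then reduces normality to small $k$, which is examined separately.

There are also general criteria for the zero fibre of a moment map on a cotangent space to be a normal complete intersection (\cite{Av}\cite{Pa}\cite[\S2]{HS}). Their hypotheses are bounds on modality, which remain to be verified in each case.

\subsection{}
\label{subsec: idea}

Our aim is a direct proof, which needs only linear algebra and the textbook facts listed in \S\ref{subsec: facts}. Let $v,w$ be two columns of $i$ which are paired by the symplectic form. We consider the single condition
    $$
    \cc[B_1]v+\cc w=\cc^k.
    $$
It has three properties. It implies stability. It implies that $\mu$, as an affine-linear function of $(B_2,w)$, is surjective. And on each fibre of $\mu$ it fails only in codimension $\ge2$. All the assertions of the theorem, for all fibres and for the quotient, follow at once.

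The point is that $v$ is allowed to miss being a cyclic vector by one dimension. This does no harm, because there is no anti-symmetric matrix of rank $1$. Had we required $v$ to be cyclic, or $B_1$ to have distinct eigenvalues, a divisor would have been left over for a separate local study.

Two ingredients are borrowed. Regarding the equations as linear in half of the variables is the method of \cite{BPV}\cite{Pa}\cite{HS}; for $N=2$ the equation itself goes back to Barth \cite{Ba}. Counting dimensions over a fixed characteristic polynomial of $B_1$ is done by Gan-Ginzburg \cite[\S2.3]{GG} and, for symmetric matrices, in \cite[Appendix C]{Ch1} and \cite{Ch2}. The count in \cite[Appendix C]{Ch1}, which serves there to refine Panyushev's theorem, is the closest to ours. It uses a formula of Kostant-Rallis and the orthogonal conjugacy of similar symmetric matrices. We replace both by the classical observation that a conjugacy class is orthogonal to the centralizer. What we add is the above condition and its use as the one generic locus in the whole argument.

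\subsection{}

In \S\ref{sec: prelim} we fix the notation and state the general facts to be quoted. In \S\ref{sec: geometry} we state Theorem \ref{th: main}, prove the two lemmas (\S\ref{subsec: bundle} and \S\ref{subsec: count}), and deduce the theorem (\S\ref{subsec: proof}).


\section{Preliminary}
\label{sec: prelim}

The ground field is $\cc$, and all schemes are of finite type. Fibres carry their natural scheme structure. A morphism is called normal, irreducible or reduced when its nonempty fibres are so.

\subsection{ADHM data}
\label{subsec: ADHM}

Let $V:=\cc^k$ with the form $(u,u')_V=u^tu'$, and let $G:=\rO(V)$. We take $k\ge1$, since all our spaces are points if $k=0$. Let $\fp$ and $\ft$ be the spaces of symmetric and anti-symmetric matrices in $\gl:=\gl(V)$. Then
    $$
    \dim\ft=\dim G=\tfrac12k(k-1),\qquad \dim\fp=\dim\ft+k,
    $$
and $[\fp,\fp]\subset\ft$, $[\ft,\fp]\subset\fp$. The trace form $\tr(AB)$ is nondegenerate on each of $\fp$ and $\ft$, and it satisfies $\tr(A[B,C])=\tr([A,B]C)$.

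Let $W$ be a symplectic vector space of dimension $N\ge2$. The adjoint $i^*$ of $i\in\Hom(W,V)$ is defined by $(f,i^*u)_W=(if,u)_V$. We set
    $$
    \bN:=\fp\oplus\fp\oplus\Hom(W,V),\qquad
    \mu\colon\bN\to\ft,\quad (B_1,B_2,i)\mapsto[B_1,B_2]+ii^*.
    $$
An element $g\in G$ acts by $(B_1,B_2,i)\mapsto(gB_1g\inv,gB_2g\inv,gi)$ and preserves $\mu\inv(0)$. The expected dimension of a fibre of $\mu$ is
    \begin{equation}\label{eq: d}
    d:=\dim\bN-\dim\ft=\dim\fp+k+kN=k(N+2)+\tfrac12k(k-1).
    \end{equation}

We fix $f_1,f_2\in W$ with $(f_2,f_1)_W=1$, and denote by $W'$ the orthogonal complement of their span. We identify $i$ with the triple $(v,w,i')$, where $v:=if_1$, $w:=if_2$ and $i':=i|_{W'}$. Since $i^*u=(w,u)_Vf_1-(v,u)_Vf_2+{i'}^*u$, we have
    \begin{equation}\label{eq: mu}
    \mu(B_1,B_2,i)=[B_1,B_2]+vw^t-wv^t+i'{i'}^*.
    \end{equation}

\subsection{Stability}
\label{subsec: stability}

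A point $(B_1,B_2,i)\in\bN$ is \textit{stable} if $V$ is spanned by the vectors
    \begin{equation}\label{eq: words}
    P(B_1,B_2)\,if\qquad(\text{$P$ a word in two letters, possibly empty, and $f\in W$}).
    \end{equation}
It is \textit{costable} if $\Ker\, i^*$ contains no nonzero subspace invariant under $B_1$ and $B_2$. As $\Ker\, i^*=(\Image\, i)^\perp$ and $B_1,B_2$ are symmetric, passing to orthogonal complements shows that the two conditions are equivalent. The points of $\mu\inv(0)$ satisfying them form the regular locus $\mu\inv(0)^\reg$. Donaldson's description reads $\cM^K_k=\mu\inv(0)^\reg/G$.

\subsection{General facts}
\label{subsec: facts}

Besides the theorem on the dimension of fibres of a morphism \cite[Exercise II.3.22]{Hart}, we use the following.

\begin{enumerate}
\item[(A)] Let $F\subset\aaa^n$ be the subscheme defined by $c$ equations. Every irreducible component of $F$ has dimension $\ge n-c$. If $\dim F=n-c$ and $F$ is smooth outside a closed subset of codimension $\ge2$, then $F$ is normal, and in particular reduced (Krull's theorem and Serre's criterion \cite[Proposition II.8.23]{Hart}).

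\item[(B)] A morphism $\aaa^n\to\aaa^c$ whose fibres all have dimension $n-c$ is flat \cite[Theorem 23.1]{Mat}.

\item[(C)] Let a reductive group $G$ act on an affine variety $F$. The quotient map $F\to F\git G$ is surjective, and each of its fibres contains exactly one closed orbit. If $F$ is irreducible and normal, so is $F\git G$ \cite[Chap.\ 0, \S2 and Chap.\ 1, \S2]{MFK}.
\end{enumerate}


\section{Geometry of the fibres of $\mu$ and of the quotient}
\label{sec: geometry}

\begin{thm}[{\cite[Theorem 3.1]{Ch1}}]\label{th: main}
Let $k\ge1$, and let $N\ge2$ be even.

$(1)$ The morphism $\mu$ is surjective, flat, reduced, irreducible and normal. Every fibre, in particular $\mu\inv(0)$, is an irreducible normal complete intersection of dimension $k(N+2)+k(k-1)/2$.

$(2)$ The quotient $\mu\inv(0)\git G$ is an irreducible normal variety of dimension $k(N+2)$. It contains $\mu\inv(0)^\reg/G$ as an open subset whose complement has codimension $\ge2$.
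\end{thm}

We prove this in \S\ref{subsec: proof}. Since regular functions on a normal variety extend across codimension $2$, we get the equality needed in \S\ref{subsec: motivation}.

\begin{cor}
$\cc[\mu\inv(0)^\reg/G]=\cc[\mu\inv(0)]^G$.
\end{cor}

In the next two subsections we fix an arbitrary $X\in\ft$ and put $F:=\mu\inv(X)$.


\subsection{An affine bundle}
\label{subsec: bundle}

Let
    $$
    U:=\{(B_1,v,i')\in\fp\oplus V\oplus\Hom(W',V)\mid \dim\cc[B_1]v\ge k-1\}.
    $$
This is a nonempty open subset of a vector space. Let $F^\circ\subset F$ be its inverse image under the projection which forgets $B_2$ and $w$.

\begin{lem}\label{lem: bundle}
The projection $F^\circ\to U$ is a Zariski locally trivial bundle with fibre $\aaa^{2k}$. Hence the scheme $F^\circ$ is nonempty, smooth and irreducible of dimension $d$.
\end{lem}

\begin{proof}
By \eqref{eq: mu}, the equation of $F$ over a point $(B_1,v,i')\in U$ is $L(B_2,w)=X-i'{i'}^*$, where $L$ is the linear map
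    $$
    L\colon\fp\oplus V\to\ft,\qquad (B_2,w)\mapsto[B_1,B_2]+vw^t-wv^t.
    $$
We claim that $L$ is surjective. Let $\xi\in\ft$ be orthogonal to its image. Then
    $$
    0=\tr(\xi L(B_2,w))=\tr([\xi,B_1]B_2)+2w^t\xi v
    $$
for all $B_2\in\fp$ and $w\in V$. Since $[\xi,B_1]\in\fp$, we obtain $[\xi,B_1]=0$ and $\xi v=0$. So $\xi$ vanishes on $\cc[B_1]v$, and its rank is at most $1$. An anti-symmetric matrix has even rank, so $\xi=0$. This proves the claim.

Thus $U$ is covered by the open sets on which one maximal minor of $L$ is invertible. Over such a set, Cramer's rule solves the equation for $\dim\ft$ of the coordinates of $(B_2,w)$, and the other $\dim\fp+k-\dim\ft=2k$ coordinates are free. Finally $\dim U+2k=\dim\fp+k(N-1)+2k=d$.
\end{proof}


\subsection{A dimension estimate}
\label{subsec: count}

Let $Z\subset F$ be the closed subset on which the condition
    \begin{equation}\label{eq: good}
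    \cc[B_1]v+\cc w=V
    \end{equation}
fails. Note that $Z$ contains both $F\setminus F^\circ$ and all the points of $F$ which are not stable.

\begin{lem}\label{lem: count}
$\dim Z\le d-2$.
\end{lem}

\begin{proof}
We map $Z$ to the space of monic polynomials of degree $k$ by the characteristic polynomial of $B_1$. The polynomials with exactly $e$ distinct roots form a locally closed set of dimension $e$. So it suffices to show that the fibre over such a polynomial has dimension $\le d-2-e$.

By the Jordan normal form, only finitely many $\GL(V)$-conjugacy classes $C\subset\gl$ have this characteristic polynomial. For $B\in\fp$, let $\fp^B:=\{A\in\fp\mid [B,A]=0\}$. We may restrict $B_1$ to one of the finitely many locally closed sets
    $$
    S:=\{B\in C\cap\fp\mid\dim\fp^B=r\},
    $$
taken with the reduced structure. We now choose $B_1$, $i$ and $B_2$ in turn.

(a) \textit{$B_1$ varies in a set of dimension $\le\dim\fp-r$.} For $B\in S$, the tangent space $T_BS$ lies in $\fp$ and in $T_BC=[\gl,B]$. The latter is orthogonal to $\fp^B$, since $\tr([D,B]A)=\tr(D[B,A])$. Therefore $\dim T_BS\le\dim\fp-r$.

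(b) \textit{Given $B_1$, $i$ varies in a set of dimension $\le kN-(e-k+2)$.} We have to check that the pairs $(v,w)$ violating \eqref{eq: good} have codimension $\ge e-k+2$ in $V\oplus V$. There is nothing to prove if $e\le k-2$. Recall that if $v$ is a sum of eigenvectors with distinct eigenvalues, then $\cc[B_1]v$ is their span. If $e=k-1$, we can thus make $\cc[B_1]v$ a hyperplane and take $w$ outside it, so the violating pairs form a proper closed subset. If $e=k$, we use coordinates in an eigenbasis of $B_1$. Then \eqref{eq: good} holds unless at least two of the $2k$ coordinates of $(v,w)$ vanish.

(c) \textit{Given $B_1$ and $i$, $B_2$ varies in a set of dimension $\le r$.} Indeed the solutions of $[B_1,B_2]=X-ii^*$, if there are any, form a translate of $\fp^{B_1}$.

The three bounds add up to $\dim\fp+k+kN-2-e$, which is $d-2-e$ by \eqref{eq: d}.
\end{proof}


\subsection{The proof of Theorem \ref{th: main}}
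\label{subsec: proof}

(1) Let $F=\mu\inv(X)$ as above. By (A), every irreducible component of $F$ has dimension $\ge d$. By Lemma \ref{lem: count}, $\dim(F\setminus F^\circ)\le d-2$. Hence $F^\circ$ is dense in $F$. By Lemma \ref{lem: bundle}, $F$ is nonempty, irreducible of dimension $d$, and smooth outside codimension $2$. So it is a complete intersection, and it is normal and reduced by (A). As $X$ was arbitrary, $\mu$ is surjective, and it is flat by (B).

(2) Let $X=0$, and let $\pi\colon\mu\inv(0)\to Y:=\mu\inv(0)\git G$ be the quotient map. By (1) and (C), $Y$ is irreducible and normal.

A point is stable exactly when the determinant of some $k$ of the vectors \eqref{eq: words} is nonzero. The squares of these determinants are $G$-invariant. Hence $\mu\inv(0)^\reg=\pi\inv(Y^\circ)$ for an open subset $Y^\circ\subset Y$. We have $\pi\inv(Y\setminus Y^\circ)\subset Z$, so $Y^\circ\neq\emptyset$ by Lemma \ref{lem: count}.

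An element of $G$ fixing a stable point fixes all the vectors \eqref{eq: words}, so it is the identity. Thus all the orbits in a fibre of $\pi$ over $Y^\circ$ have the same dimension $\dim G$, and hence are closed. By (C), such a fibre is a single orbit. Therefore $Y^\circ=\mu\inv(0)^\reg/G$ and
    $$
    \dim Y=d-\dim G=k(N+2).
    $$

Since $\pi$ is a surjective morphism of irreducible varieties, each of its fibres has dimension $\ge d-\dim Y=\dim G$. Using Lemma \ref{lem: count} once more, we obtain
    $$
    \dim(Y\setminus Y^\circ)\le\dim Z-\dim G\le d-2-\dim G=\dim Y-2.
    $$
This finishes the proof. \qed

\begin{rk}
The proof of (1) is valid over any algebraically closed field of characteristic $\neq2$. In particular it also covers the geometric fibres of $\mu$ over the non-closed points of $\ft$.
\end{rk}

\begin{rk}
The two lemmas show moreover that every fibre $F$ is rational and factorial. Let $U'\subset U$ be a nonempty open set over which $F^\circ$ is trivial. Its inverse image $U'\times\aaa^{2k}$ is open in an affine space. So $F$ is rational, and the class group of $F^\circ$ is generated by the inverse images of the prime divisors of $U$ lying outside $U'$. These are principal, as $U$ is open in a vector space. Since $F\setminus F^\circ$ has codimension $\ge2$, the class group of $F$ vanishes, and $\cc[F]$ is a unique factorization domain \cite[Propositions II.6.2 and II.6.5]{Hart}. For $X=0$, compare the criterion of Avramov \cite{Av} recalled in \cite[\S2]{HS}.
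\end{rk}


\end{document}
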